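\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,array,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A (the destination formula on a homogeneous space)}
\newtheorem*{thmB}{Theorem B (the exact range of the formula)}
\newtheorem*{thmC}{Theorem C (the quasi-convex algebraic subgroups)}
\newtheorem*{thmD}{Theorem D (stratified convergence and domains)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}\newcommand{\ak}{\mathfrak a}\newcommand{\nk}{\mathfrak n}
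\newcommand{\hk}{\mathfrak h}\newcommand{\sk}{\mathfrak s}\newcommand{\uk}{\mathfrak u}
\newcommand{\rk}{\mathfrak r}\newcommand{\zk}{\mathfrak z}\newcommand{\wk}{\mathfrak w}
\newcommand{\D}{\mathscr D}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\supp}{supp}
\title{Cartan Dynamics on Homogeneous Spaces:\\ the Exact Range of the Destination Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The destination of a point $x$ under a divergent sequence $(g_m)$ in a real semisimple group $G$ consists of the limits of $g_mx_m$ with $x_m\to x$. Cano, L\'opez-Flores, Seade and Shaw proved that on a flag manifold it is the closure of a unipotent orbit. We determine all the algebraic homogeneous spaces $G/H$ on which this remains true.

Their formula extends to every $G/H$ whose stabiliser has finitely many components, at each source whose trajectory under the Cartan factors converges. For algebraic $H$, all non-empty destinations are horospherical orbit closures if and only if $H$ has quasi-convex orbits in the symmetric space of $G$. We then classify these subgroups. Up to cocompact inclusions, they are the commuting products of a reductive group and of Heintze groups with pairwise antipodal limit points. Over $\C$ they are, up to finite index, the parabolic subgroups of reductive subgroups. One formula therefore covers flag manifolds, pseudo-Riemannian symmetric spaces and all reductive homogeneous spaces. On each of them it gives an exact test for the domains of discontinuity of any discrete subgroup.
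\end{abstract}

\section*{Introduction}

Let $G$ be a connected linear real semisimple group acting on a space $X$. The \emph{destination} of $x\in X$ under a sequence $(g_m)$ in $G$ is the closed set
\[
\D_{(g_m)}(x)=\{y\in X:\ g_mx_m\to y\text{ for some }x_m\to x\},
\]
with limits taken along the whole sequence. These are the dynamically related points of Frances~\cite{Frances}, and they decide on which open sets a discrete group acts properly.

Write a divergent sequence as $g_m=k_ma_mk'_m$, with $k_m,k'_m\in K$, $a_m=e^{\mu_m}$ and $\mu_m\in\ak^+$. It has \emph{Cartan data} $(\Theta,k,k')$ if $k_m\to k$, $k'_m\to k'$, the simple roots in $\Theta$ tend to infinity on $\mu_m$, and the other simple roots converge. Let $N_\Theta$ be the horospherical group expanded by $a_m$. The main theorem of~\cite{CLSS} is the \emph{destination formula}: on a flag manifold,
\begin{equation}\label{eq:old}
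\D_{(g_m)}(x)=k\,\overline{N_\Theta\,b\rho(k'x)}\qquad\text{for every }x. \tag{$*$}
\end{equation}
Here $\rho$ is a retraction defined on Bruhat cells and $b$ is a bounded Levi factor. The point $b\rho(k'x)$ is just $\lim a_mk'x$, so the statement makes sense on other spaces. We ask on which of them it holds.

\medskip
Two small examples show what can happen. Take $a_m=\diag(e^m,e^{-m})$ in $\SL(2,\R)$. First let $X$ be the hyperboloid of matrices $\bigl(\begin{smallmatrix}p&q\\r&-p\end{smallmatrix}\bigr)$ with $p^2+qr=1$. Conjugation by $a_m$ sends $(p,q,r)$ to $(p,e^{2m}q,e^{-2m}r)$. A source with $q\ne0$ escapes to infinity and has no destination. A source $(\pm1,0,r)$ converges to $(\pm1,0,0)$, and its destination is the line $\{(\pm1,q,0)\}$, the unipotent orbit of that limit. So the formula survives, with the convention that an escaping source has empty destination.

Now let $X=\R^2\setminus\{0\}$. The source $(0,1)$ escapes through the puncture. Nevertheless $a_m(se^{-m},1)\to(s,0)$ for each $s\ne0$. The destination is the punctured horizontal axis, which the upper unipotent group fixes pointwise. It is not an orbit closure. The new phenomenon is that trajectories can travel arbitrarily far and then come back.

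\medskip
Our first result says that escaping sources are the only possible obstruction.

\begin{thmA}
Let $H<G$ be closed with finitely many connected components, let $X=G/H$, and let $(g_m)$ have Cartan data $(\Theta,k,k')$. If $a_mk'x$ converges to $p\in X$, then
\[
\D_{(g_m)}(x)=k\,\overline{N_\Theta\,p},
\]
and the same holds along every subsequence. If $H$ is algebraic, then after one further extraction, independent of $x$, each sequence $a_mk'x$ either converges or leaves every compact set.
\end{thmA}

On a flag manifold this is~\eqref{eq:old}. The proof is a short extension of the one in~\cite{CLSS}. The main work of the paper concerns the escaping sources. Let $Y=G/K$, with base point $o$. We call $H$ \emph{quasi-convex} if there is a constant $\kappa$ such that every geodesic segment with endpoints in $Ho$ stays within distance $\kappa$ of $Ho$.

\begin{thmB}
Let $H<G$ be algebraic and $X=G/H$. The following are equivalent.
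\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every divergent sequence has a subsequence, with Cartan data $(\Theta,k,k')$, along which every non-empty destination is the closure of an orbit of $kN_\Theta k^{-1}$.
\item For every sequence with Cartan data, $\D_{(g_m)}(x)=\varnothing$ whenever $a_mk'x\to\infty$. Thus Theorem~A computes all destinations.
\item $H$ is quasi-convex.
\end{enumerate}
\end{thmB}

Condition (i) does not prescribe which orbit should occur. Outside the quasi-convex range, therefore, no other choice of base point can repair the formula.

Parabolic subgroups are quasi-convex because they are transitive on $Y$, and reductive subgroups because they have a totally geodesic orbit. There is one more source of examples. A \emph{transverse Heintze group} is a group $e^{\R v}\ltimes U$, where the hyperbolic element $v$ expands the unipotent group $U$, and every $n\in U\setminus\{1\}$ moves the repelling point of $v$ in $\partial Y$ to an antipodal point (Definition~\ref{def:heintze}).

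\begin{thmC}
Let $H<G$ be algebraic.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $H$ is quasi-convex if and only if it has a cocompact subgroup $H_0H_1\cdots H_r$, $r\ge0$, whose factors commute pairwise, where $H_0$ is an Iwasawa subgroup of a reductive subgroup of $G$ and $H_1,\dots,H_r$ are transverse Heintze groups.
\item If $G$ and $H$ are complex algebraic, then $H$ is quasi-convex if and only if $H^\circ$ is a parabolic subgroup of a connected complex reductive subgroup of $G$.
\end{enumerate}
\end{thmC}

Over $\C$, flag manifolds and affine homogeneous spaces are thus the two ends of the range, and the spaces in between are bundles of the former over the latter. The convergence of graphs and the properness criterion of~\cite{CLSS} extend to the whole range, real or complex.

\begin{thmD}
Let $H$ be algebraic and quasi-convex. After the extraction in Theorem~A, a divergent sequence determines $u\in\ak^+$ and $b\in A$ with the following properties.
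\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The fixed set $X^u$ of $e^{\R u}$ is a finite union of closed orbits of the Levi group $L_\Theta$. The graphs of $g_m$ converge, as closed subsets of $X\times X$, to
\[
\bigsqcup_{q\in X^u}\ k'^{-1}N_\Theta^-q\ \times\ k\,\overline{N_\Theta\,bq}.
\]
\item For $q\in X^u$ one has $\dim N_\Theta q+\dim N_\Theta^-L_\Theta q=\dim X$. If $H$ is reductive, the orbits $N_\Theta q$ are closed.
\item A discrete group $\Gamma<G$ acts properly on an invariant open set $\Omega\subset X$ if and only if, for each such sequence in $\Gamma$ and each $q\in X^u$, the set $\Omega$ misses one of the leaves $k'^{-1}N^-_\Theta q$ and $kN_\Theta bq$.
\end{enumerate}
\end{thmD}

The table places these statements among earlier work.

\begin{center}\small
\begin{tabular}{@{}p{.21\linewidth}p{.35\linewidth}p{.36\linewidth}@{}}
\toprule
Reference & Setting and result & Comparison\\\midrule
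Cano et al.~\cite{CLSS,CLSS2}; Brion~\cite{Brion} over $\C$ & Flag manifolds; exact limits of graphs & The parabolic case of Theorems~A and~D.\\
Drinfeld~\cite{Drinfeld} & Actions of $\mathbb G_m$; a family joining the graphs to the fibre product of attractor and repeller & Related to the unclosed leaves in Theorem~D(a), for a single cocharacter.\\
Benoist~\cite{Benoist}; Kobayashi~\cite{Kobayashi} & Any $G/H$; a criterion for properness on the whole space & This decides when all destinations are empty. Theorem~D(c) treats open subsets.\\
Carvajales--Stecker~\cite{CS}, after~\cite{KLP} & Anosov groups, finitely many relative positions; domains from fat ideals, maximality on some symmetric spaces & They constrain relative positions of related points. We compute the relation, without those hypotheses, when $H$ is quasi-convex.\\
Kleiner--Leeb~\cite{KL} & Rigidity of convex sets with Zariski dense stabiliser, and of closed top-dimensional subbuildings & The closest precedent for Theorem~C, where the limit set may have any dimension.\\\bottomrule
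\end{tabular}
\end{center}

Some of the ideas are borrowed. Limits of trajectories are treated as in Morse theory; see~\cite{Totaro} for an algebraic account. Recovering root groups from a limit set is the strategy of~\cite[\S3]{KL}. The element $\sigma(n)$ of Section~\ref{sec:class} is Tits' Weyl element from the theory of Moufang buildings~\cite{TW}.

Section~\ref{sec:formula} proves Theorem~A, Section~\ref{sec:range} Theorem~B and Section~\ref{sec:class} Theorem~C. Section~\ref{sec:examples} proves Theorem~D, gives examples and discusses the hypotheses.

%--------------------------------------------------------------
\section{Cartan dynamics on a homogeneous space}\label{sec:formula}

A general homogeneous space has no Bruhat decomposition. We use instead the stable leaves of a single flow, chosen to reflect the rates of the sequence.

\subsection{The setting}

\paragraph{The group.} $G$ is the identity component of the real points of a semisimple real algebraic group. We fix $\g=\mathfrak k\oplus\mathfrak p$, a Cartan subspace $\ak\subset\mathfrak p$ with $A=\exp\ak$, and a chamber $\ak^+$. Metrics and orthogonality come from the Killing form. For $u\in\ak$, let $L_u$ be the centraliser of $u$. Let $N_u$ and $N_u^-$ be the unipotent groups of the positive and the negative eigenvalues of $\ad u$. We write $G_x$ for a stabiliser, and \emph{bounded} means relatively compact.

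\paragraph{The projective model.} A subgroup $H$ is \emph{algebraic} if it has finite index in $G\cap\mathbf H(\R)$ for a real algebraic subgroup $\mathbf H$. By Chevalley's theorem there are then a real representation $V$ and an equivariant finite covering
\[
\pi:X=G/H\longrightarrow X_0\subset\PP(V)
\]
of an orbit. The orbit $X_0$ is semialgebraic, hence locally closed, so $Z=\overline{X_0}\setminus X_0$ is closed and $G$-invariant. A sequence in $X$ is bounded exactly when its image has no cluster point in $Z$. For $w\in\PP(V)$, we write $\supp w$ for the set of weights of $\ak$ at which $w$ has a nonzero component.

\subsection{Stable leaves and rates}

In this subsection $H$ is algebraic.

\begin{lemma}\label{lem:leaves}
Let $u\in\ak$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Each $L_u$-orbit in $X^u$ is open and closed in $X^u$. Hence, if $q\in X^u$, $E\subset L_u$ and $Eq$ is bounded, then $E\subset C\,(L_u\cap G_q)$ for a compact set $C$.
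\item As $t\to+\infty$, either $e^{tu}x\to\infty$, or $x\in N_u^-q$ for some $q\in X^u$. In the second case $e^{tu}x\to q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibres of $\pi$ are finite, so $X^u=\pi^{-1}(X_0^u)$, and it suffices to argue in $X_0$. Let $V_c$ denote the eigenspaces of $u$, and take $q=[v]\in X_0$ with $v\in V_c$. Every $w\in X_0$ close to $q$ equals $n^-nlq$ with $n^-\in N_u^-$, $n\in N_u$ and $l\in L_u$ close to $1$. Suppose that $w\in\PP(V_{\le c})$. Then $nlv\in V_{\le c}$, while $nlv\in lv+V_{>c}$. So $nlv=lv$ and $w=n^-lq$.

A fixed point $w$ close to $q$ lies in $\PP(V_c)$. Applying $e^{tu}$ to $w=n^-lq$ gives $w=lq$. The $L_u$-orbits in $X^u$ are therefore open, hence closed in $X$, hence homeomorphic to coset spaces. This proves (a).

For (b), $e^{tu}x$ converges in $\PP(V)$ to the top eigencomponent $q$ of $x$, of eigenvalue $c$ say. If $q\in Z$, then $x$ escapes. Otherwise the first paragraph applies to $w=e^{tu}x$ for large $t$.
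\end{proof}

Let $\mathcal P\subset\ak^*$ be the finite set consisting of the restricted roots and the differences of weights of $V$. A sequence $\mu_m\in\ak$ is \emph{adapted} if $\lambda(\mu_m)$ converges in $[-\infty,\infty]$ for all $\lambda\in\mathcal P$. Every sequence has an adapted subsequence. This is the finite part of the rate type of~\cite{CLSS} that $V$ can see.

For an adapted sequence, let $\zk$ be the common kernel of the $\lambda\in\mathcal P$ with finite limit. Write
\[
\mu_m=\nu_m+\eta_m,\qquad\nu_m\in\zk,\quad\eta_m\in\zk^\perp.
\]
These forms span the dual of $\zk^\perp$, so $e^{\eta_m}$ converges to some $b\in A$. Put $u=\nu_{m_0}$, with $m_0$ so large that $\lambda(u)$ has the sign of the limit whenever $\lambda\in\mathcal P$ has infinite limit. If $\mu_m\in\ak^+$ has type $\Theta$, then $N_u=N_\Theta$, $N_u^-=N_\Theta^-$ and $L_u=L_\Theta$.

\begin{lemma}\label{lem:rates}
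The group $\exp\zk$ fixes $X^u$ pointwise. If $x\in N_u^-q$ with $q\in X^u$, then $e^{\mu_m}x\to bq$. For all other $x$ one has $e^{\mu_m}x\to\infty$.
\end{lemma}
\begin{proof}
For weights $\chi,\chi'$, the number $(\chi-\chi')(\nu_m)$ is zero if $\chi(u)=\chi'(u)$, and tends to $+\infty$ if $\chi(u)>\chi'(u)$. Thus $\exp\zk$ fixes $X_0^u$, and being connected it fixes $X^u$. Moreover $e^{\nu_m}w$ and $e^{tu}w$ have the same limit for each $w\in\PP(V)$. If $x\notin N_u^-X^u$, this limit for $w=\pi x$ lies in $Z$ by Lemma~\ref{lem:leaves}(b), so $x$ escapes. If $x=nq$, then $e^{\mu_m}x=(e^{\mu_m}ne^{-\mu_m})e^{\eta_m}q\to bq$.
\end{proof}

\subsection{The destination formula}

\begin{proof}[Proof of Theorem~A]
The last assertion is Lemma~\ref{lem:rates}. Since $k_m$ and $k'_m$ converge, $\D_{(g_m)}(x)=k\D_{(a_m)}(k'x)$. So we assume $g_m=a_m$ and $a_mx\to p$, and write $N=N_\Theta$.

\emph{Step 1: the orbit is reached.} For $n\in N$, the sources $x_m=a_m^{-1}na_mx$ tend to $x$, and $a_mx_m\to np$. Destinations are closed by a diagonal argument, so $\overline{Np}\subset\D_{(a_m)}(x)$.

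\emph{Step 2: reductions.} It remains to show that $y\in\overline{Np}$ whenever $x_m\to x$ and $a_mx_m\to y$ along a subsequence. We may now extract freely. Lifting to the finite cover $G/H^\circ$, we may assume that $H$ is connected. Then $H$ is normal in the algebraic group $\widehat H=N_G(\hk)$, and $X\to\widehat X=G/\widehat H$ is a principal bundle. Its group $\widehat H/H$ acts on the right and commutes with $G$. Extract so that $(\mu_m)$ is adapted to $\widehat X$.

\emph{Step 3: nothing else is reached.} By Lemma~\ref{lem:rates} for $\widehat X$, we have $x=nq$ with $n\in N_u^-$ and $e^{\nu_m}q=qc_m$ for some $c_m\in\widehat H/H$. Since $a_mq\to p$, the $c_m$ converge to an element $c$, and $p=bqc$. Write $n^{-1}x_m=l_mn_mq$, where $l_m\in N_u^-L_u$ and $n_m\in N$ both tend to $1$. Then
\[
a_mx_m=(a_mnl_ma_m^{-1})(a_mn_ma_m^{-1})\,e^{\eta_m}qc_m\ \in\ (a_mnl_ma_m^{-1})\,e^{\eta_m}(Nq)\,c_m.
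\]
The first factor tends to $1$, because $\Ad a_m$ contracts $\nk_u^-$ and is bounded on $\mathrm{Lie}\,L_u$. Hence $y\in b\,\overline{Nq}\,c=\overline{Np}$.
\end{proof}

By Weyl conjugation, Theorem~A also applies to sequences in any other chamber of $\ak$.

%--------------------------------------------------------------
\section{The range of the formula}\label{sec:range}

Throughout this section $H$ is algebraic. We compare each condition of Theorem~B with the following one.
\begin{itemize}
\item[(E)] If $x_m\to x$, $\mu_m\in\ak$ and $e^{\mu_m}x_m$ is bounded, then $e^{\mu_m}x$ is bounded.
\end{itemize}
By extraction and Weyl conjugation, (E) is equivalent to (ii). By Theorem~A, (ii) implies (i). Propositions~\ref{prop:QE}, \ref{prop:EQ} and~\ref{prop:OE} supply the remaining implications.

\subsection{Quasi-convexity excludes returns from infinity}

The function $\delta(gH)=d(g^{-1}o,Ho)$ is continuous and proper on $X$. Along $s\mapsto e^{s\mu}gH$ it measures the distance from the geodesic $g^{-1}e^{-s\mu}o$ to $Ho$. The distance between two geodesics of $Y$ is convex. Hence quasi-convexity depends on $Ho$ only up to finite Hausdorff distance, and it implies
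\[
\delta(e^{s\mu}x)\le(1-s)\,\delta(x)+s\,\delta(e^\mu x)+\kappa\qquad(0\le s\le1).
\]
Taking $\mu=Tu$ and letting $T\to\infty$, we obtain for quasi-convex $H$:
\begin{equation}\label{eq:ray}
\text{if }\{e^{tu}x\}_{t\ge0}\text{ is bounded, then }\delta(e^{tu}x)\le\delta(x)+\kappa\text{ for all }t\ge0.
\end{equation}

\begin{proposition}\label{prop:QE}
If $H$ is quasi-convex, then \textup{(E)} holds.
\end{proposition}
\begin{proof}
Otherwise we can extract so that $(\mu_m)$ is adapted, $e^{\mu_m}x_m$ is bounded and $e^{\mu_m}x\to\infty$. By quasi-convexity the points $e^{s\nu_m}x_m$, $0\le s\le1$, stay in one compact set. Extract again so that $e^{s\nu_m}x_m\to p_s\in X$ for every rational $s\in(0,1)$.

There are finitely many supports, so $\pi p_s$ and $\pi p_{s'}$ have the same support for some $s\ne s'$. For $\chi,\chi'$ in this support, comparing the ratios of the two components shows that $(s-s')(\chi-\chi')(\nu_m)$ is bounded. Hence $\chi(u)=\chi'(u)$, and $q=p_s$ lies in $X^u$.

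The sequence $e^{-s\nu_m}$ fixes $q$, and $x$ is a destination of $q$ for it. Theorem~A gives $x\in\overline{N_u^-q}$. The inequality in~\eqref{eq:ray} holds on $N_u^-q$, so by continuity it holds at $x$. Lemma~\ref{lem:leaves}(b) gives $x\in N_u^-X^u$. Then $e^{\mu_m}x$ converges by Lemma~\ref{lem:rates}, a contradiction.
\end{proof}

\subsection{Excursions produce returns}

For the converse we follow a long excursion to a place where it leaves $X_0$. The next lemma lets us freeze a moving source there.

\begin{lemma}\label{lem:freeze}
In $\PP(V)$, suppose that $w_m\to w$ and $c_mw_m\to z$ with $c_m\in A$, and that $\supp z\subset\supp w$. Then $c_mw\to z$.
\end{lemma}
\begin{proof}
Choose representing vectors with $w_m\to w$, and scalars $t_m$ with $t_mc_mw_m\to z$. For $\chi\in\supp w$, the eigenvalues of $t_mc_m$ on the weight space $V_\chi$ are bounded, so $t_mc_mw_\chi\to z_\chi$. For the other weights $w_\chi=z_\chi=0$.
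\end{proof}

\begin{proposition}\label{prop:EQ}
If \textup{(E)} holds, then $H$ is quasi-convex.
\end{proposition}
\begin{proof}
Suppose that there are $h_m\in H$ such that the segments $[o,h_mo]$ go arbitrarily far from $Ho$. Write $h_m=k_m^{-1}e^{-\mu_m}k'_m$ and put $x_m=k_mH$. Then $x_m$ and $e^{\mu_m}x_m=k'_mH$ are bounded, while $\max_{0\le s\le1}\delta(e^{s\mu_m}x_m)\to\infty$ after extraction.

Extract so that the arcs $\gamma_m(s)=\pi(e^{s\mu_m}x_m)$, $0\le s\le 1$, converge in the Hausdorff topology. The limit is connected and meets both $X_0$ and $Z$. It therefore contains a point $z\in Z$ and a point $w\in X_0$ so close to $z$ that $\supp z\subset\supp w$. Write $z=\lim\gamma_m(s_m)$ and $w=\lim\gamma_m(s'_m)$. Extracting, and reversing the arcs if necessary, we may assume $s'_m\le s_m$. Put $\mu'_m=(1-s'_m)\mu_m$, so that $(s_m-s'_m)\mu_m=r_m\mu'_m$ with $0\le r_m\le1$. By Lemma~\ref{lem:freeze},
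\[
e^{r_m\mu'_m}w\longrightarrow z.
\]

After extraction the points $e^{s'_m\mu_m}x_m$ converge to a lift of $w$, and their images under $e^{\mu'_m}$ are bounded. By (E) we may assume that $e^{\mu'_m}w\to w'\in X_0$. Let $\chi\in\supp w'$. Then $(\chi'-\chi)(\mu'_m)$ is bounded above for every $\chi'\in\supp w$. This persists after multiplication by $r_m$, so $\chi\in\supp z$. A second application of Lemma~\ref{lem:freeze} gives $e^{(1-r_m)\mu'_m}z\to w'$. Since $Z$ is closed and invariant, $w'\in Z$, a contradiction.
\end{proof}

\subsection{No other base point works}

\begin{proposition}\label{prop:OE}
If \textup{(E)} fails, there are $0\ne u\in\ak$ and $x\in X$ such that the destination of $x$ under $(e^{t_mu})$ is the same set $F$ for all $t_m\to+\infty$, and $F$ is neither empty nor the closure of an $N_u$-orbit.
\end{proposition}

For any Cartan data of a subsequence of $(e^{mu})$ one has $kN_\Theta k^{-1}=N_u$. So condition (i) fails, and the proposition completes the proof of Theorem~B.

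\begin{proof}
\emph{Step 1: reduction to one flow.} Since (E) fails, there are $x,y_0\in X$ and $z\in Z$ with the following property. The semialgebraic set
\[
\{(a,c,c')\in A\times G\times G:\ acx=c'y_0\}
\]
contains triples with $c,c'$ arbitrarily close to $1$ and $a\pi x$ arbitrarily close to $z$. By semialgebraic choice it contains a semialgebraic family $(a(\tau),c(\tau),c'(\tau))$ with these limits as $\tau\to+\infty$. A positive semialgebraic function is asymptotic to a constant multiple of a rational power; see~\cite{BCR} for these facts. Applying this to the root characters gives $a(\tau)=\tau^ub(\tau)$. Here $\tau^u=e^{(\log\tau)u}$, the roots are rational on $u$, and $b(\tau)$ converges to some $b\in A$. Thus $e^{tu}x\to\infty$, whereas $\tau^uc(\tau)x\to b^{-1}y_0$.

Let $B$ be a ball around $1$ in $G$ for a matrix norm, and let $y\in X$. The set of $\tau$ with $\tau^uBx\cap By\ne\varnothing$ is semialgebraic. If it is unbounded, it contains a half-line. So the destination $F$ of $x$ does not depend on the times $t_m\to\infty$. In particular $F$ is non-empty and $e^{tu}F=F$ for all $t$.

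\emph{Step 2: a fixed point in $F$.} Suppose that $F=\overline{N_uy}$. The orbit $N_uy$ is locally closed, since its preimage in $G$ is a semialgebraic double coset. Both $N_uy$ and $e^{tu}N_uy$ are therefore open dense $N_u$-orbits in $F$, and they coincide. Hence the Lie algebra of $G_y$ meets $u+\nk_u=\Ad(N_u)u$. So $F=\overline{N_uq}$ for some $q\in X^u$.

\emph{Step 3: an extra destination.} As $q\in F$, Theorem~A for the inverse sequence gives points $x_j\in N_u^-q$ tending to $x$. Choose a compact neighbourhood $O$ of $q$ meeting $\pi^{-1}(\pi q)$ only in $q$. Choose $t_0$ with $e^{tu}x\notin O$ for $t\ge t_0$, and let $t_j$ be the first time after $t_0$ at which $e^{tu}x_j\in O$. Then $t_j\to\infty$, and a subsequence of $e^{t_ju}x_j$ converges to a point
\[
w\in\partial O\cap\overline{N_u^-q}\cap F.
\]
Write $\pi q=[v]$ with $v\in V_c$. The images of $\overline{N_u^-q}$ and of $F=\overline{N_uq}$ lie in $\PP(\R v+V_{<c})$ and $\PP(\R v+V_{>c})$ respectively. Hence $\pi w=\pi q$ and $w=q$. This contradicts $w\in\partial O$.
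\end{proof}

%--------------------------------------------------------------
\section{Quasi-convex algebraic subgroups}\label{sec:class}

We show that quasi-convexity arranges the weights of a split solvable group into a root system. Its components of rank at least two come from a semisimple subgroup. Those of rank one give the Heintze factors.

\subsection{Antipodes and Heintze groups}

For $0\ne v\in\ak$ put $\xi_v=\lim_{t\to+\infty}e^{tv}o$ in the visual boundary $\partial Y$. Its stabiliser is $L_vN_v$. For a subgroup $J$, let $\partial J$ be the limit set of $Jo$ in $\partial Y$. Two points of $\partial Y$ are \emph{antipodal} if a geodesic joins them. We use three standard facts~\cite{Eberlein}.
\begin{enumerate}[label=(Y\arabic*),nosep]
\item Any two points of $\partial Y$ lie in the boundary of a maximal flat. This boundary meets each $G$-orbit in a finite set.
\item $N_v$ acts simply transitively on the antipodes of $\xi_v$, and $n\mapsto n\xi_{-v}$ is a chart of $G\xi_{-v}$. An element $g$ exchanging $\xi_v$ and $\xi_{-v}$ satisfies $\Ad(g)v=-v$.
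\item For a subspace $\wk\subset\ak$, the orbit $Z_G(\wk)o$ is totally geodesic and splits as $\wk\times Y_\wk$. The factor $Y_\wk$ through $o$ is preserved by $\exp(\ak\cap\wk^\perp)$ and by the unipotent elements of $Z_G(\wk)$.
\end{enumerate}

\begin{definition}\label{def:heintze}
A \emph{transverse Heintze group} is a conjugate of $e^{\R v}\ltimes U$, where $0\ne v\in\ak$, the non-trivial connected subgroup $U\subset N_v$ is normalised by $e^{\R v}$, and $n\xi_{-v}$ is antipodal to $\xi_{-v}$ for every $n\in U\setminus\{1\}$.

An \emph{Iwasawa subgroup of a reductive subgroup} is a group $S_0A_RN_R$. Here $R=K_RA_RN_R$ is a connected semisimple subgroup without compact factors, and $S_0$ is a connected split torus commuting with $R$. Either may be trivial.
\end{definition}

\begin{lemma}\label{lem:sigma}
In a transverse Heintze group $e^{\R v}\ltimes U$, each $n\in U\setminus\{1\}$ factors as
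\[
n=n_1\,\sigma(n)\,n_2,\qquad n_1,n_2\in N_v^-,\qquad\Ad(\sigma(n))v=-v,
\]
where $n_1\xi_v=n\xi_{-v}$ and $n_2^{-1}\xi_v=n^{-1}\xi_{-v}$. The three factors are continuous in $n$. They commute with every element of $G$ that centralises $v$ and $n$.
\end{lemma}
\begin{proof}
By (Y2), the two equations define $n_1,n_2$ uniquely and continuously. The element $\sigma(n)=n_1^{-1}nn_2^{-1}$ exchanges $\xi_v$ and $\xi_{-v}$. The last assertion follows from uniqueness.
\end{proof}

\subsection{Commuting products are quasi-convex}\label{sec:products}

\begin{proof}[Proof of Theorem~C(a), sufficiency]
We may assume $H=H_0\cdots H_r$. The split tori $S_i$ of the factors commute, so after conjugation they all lie in $A$. The double centralisers $\widehat H_i=Z_G(Z_G(H_i))$ commute pairwise. For $i\ge1$, $\widehat H_i$ contains the factors of Lemma~\ref{lem:sigma}. Also $\widehat H_0\supset R$. Indeed, a matrix commuting with $A_RN_R$ has a bounded $R$-conjugacy class, so it is fixed by the unipotent one-parameter subgroups, which generate $R$.

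We claim that there are compact sets $C_i\subset\widehat H_i$ such that, for each $h\in H_i$, some $c\in C_i$ and $w\in\mathrm{Lie}\,S_i$ satisfy
\begin{equation}\label{eq:path}
ce^{w}\in hC_i,\qquad ce^{sw}\in H_iC_i\quad(0\le s\le1).
\end{equation}
For $i=0$ take $C_0=K_R$ and use $R=K_RA_RK_R=A_RN_RK_R$.

Let $H_i=e^{\R v}\ltimes U$. The case $h\in e^{\R v}$ is clear. Otherwise $h=e^{tv}ne^{-t'v}$, where $n$ lies in the exponential of the unit sphere of $\uk$. If $t\le0$, take $c=e^{tv}ne^{-tv}$ and $w=(t-t')v$. If $t'\le0$, take $c=1$ and the same $w$. If $t,t'>0$, take $c=e^{tv}n_1e^{-tv}$ and $w=(t+t')v$. For $\tau\ge0$ we then have
\[
ce^{(t-\tau)v}=e^{(t-\tau)v}\,\bigl(e^{\tau v}n_1e^{-\tau v}\bigr),\qquad
ce^{(t+\tau)v}=e^{tv}ne^{-\tau v}\,\bigl(e^{\tau v}n_2^{-1}e^{-\tau v}\sigma(n)^{-1}\bigr).
\]
The terms in parentheses are uniformly bounded, and $\tau=t'$ in the second identity gives the endpoint. This proves~\eqref{eq:path}.

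For $h=h_0\cdots h_r$, multiply these paths. As the $\widehat H_i$ commute, the product applied to $o$ is the geodesic $s\mapsto c_0\cdots c_r\,e^{s(w_0+\dots+w_r)}o$. It stays uniformly close to $Ho$, and its endpoints are uniformly close to $o$ and $ho$. By convexity, $[o,ho]$ also stays uniformly close to $Ho$.
\end{proof}

\subsection{The root system of a quasi-convex group}

Now let $H$ be algebraic and quasi-convex. By the Levi and Iwasawa decompositions, $H$ has a cocompact algebraic subgroup $S\ltimes U$, with $S$ a connected split torus and $U$ unipotent. We replace $H$ by this subgroup and conjugate so that $S=\exp\sk\subset A$. Let $x_0$ be the base point of $X=G/H$. For $u\in\sk$ put $H_u=H\cap L_u=S\ltimes Z_U(u)$.

\begin{lemma}\label{lem:limit}
Each $H_u$ is quasi-convex, and $\partial H_u=Z_U(u)\cdot\partial S$.
\end{lemma}
\begin{proof}
A segment between points of $H_uo$ lies in $L_uo$. Its points $l^{-1}o$, with $l\in L_u$, satisfy $\delta(lx_0)\le\kappa$. By Lemma~\ref{lem:leaves}(a) they are uniformly close to $H_uo$.

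It now suffices to prove the second assertion for $H$ itself. If $\xi\in\partial H$, the ray from $o$ to $\xi$ stays within $\kappa$ of $Ho$. Write it as $g^{-1}e^{-tw}o$ with $w\in\ak$. Then $e^{tw}gH$ is bounded for $t\ge0$, so $g=ng_1$ with $n\in N_w^-$ and $g_1H\in X^w$. Thus $\xi=g_1^{-1}\xi_{-w}$ is the attracting point of the hyperbolic element $-\Ad(g_1^{-1})w$ of $\hk$. Such an element is conjugate into $\sk$ by $U$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~C(a), necessity]
\emph{Step 1: the weights lie in an open half-space.} For generic $u\in\sk$ we have $Z_U(u)=Z_U(S)$, so $\partial H_u=\partial S$. By (Y3), the limit set of $Z_U(S)$ lies in $\partial S\cap\partial Y_\sk=\varnothing$. Hence $Z_U(S)=1$, and all weights of $\sk$ on $\uk$ are nonzero. We call their kernels the \emph{walls}. We may assume $U\ne1$.

Choose $u\in\sk$ with no Weyl conjugate on a wall. A connected real triangular group fixes a point in every non-empty compact invariant subset of a projective space~\cite{Vinberg}. So $H$ fixes a point of the subset $\partial H\cap G\xi_u$ of the flag manifold $G\xi_u$. By Lemma~\ref{lem:limit}, this point is $\xi_{u_+}$ for a Weyl conjugate $u_+\in\sk$ of $u$. All weights of $\uk$ are then non-negative on $u_+$, hence positive.

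Let $\Psi\subset\sk$ be the set of unit normals to the walls, and call $\alpha\in\Psi$ positive if $\langle\alpha,u_+\rangle>0$. From now on $\alpha^\perp$ is taken in $\sk$. For $\alpha>0$ put $U_\alpha=Z_U(\alpha^\perp)\subset N_\alpha$. Then $\uk=\bigoplus_{\alpha>0}\uk_\alpha$.

\emph{Step 2: each wall gives a transverse Heintze group.} Fix $\alpha>0$ and a generic $u\in\alpha^\perp$, so that $H_u=SU_\alpha$. Put $J_\alpha=e^{\R\alpha}U_\alpha$. By (Y3), $H_uo=\alpha^\perp\times J_\alpha o$. Thus $J_\alpha$ is quasi-convex, and its limit set is
\[
\Lambda_\alpha=\{\xi_\alpha\}\cup U_\alpha\xi_{-\alpha}.
\]
Suppose that two distinct points of $\Lambda_\alpha$ are not antipodal. They bound a flat sector, which stays at bounded distance from $J_\alpha o$ by quasi-convexity. Its boundary arc lies in $\Lambda_\alpha$, and by (Y1) it meets infinitely many $G$-orbits. This is impossible. So distinct points of $\Lambda_\alpha$ are antipodal, and $J_\alpha$ is a transverse Heintze group.

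Put $\Lambda_{-\alpha}=\Lambda_\alpha$. For every $\gamma\in\Psi$ define the set
\begin{equation}\label{eq:U}
U_\gamma=\{n\in N_\gamma:\ n\xi_{-\gamma}\in\Lambda_\gamma\}.
\end{equation}
By (Y2), this agrees with the earlier definition for $\gamma>0$, and $\Lambda_\gamma=\{\xi_\gamma\}\cup U_\gamma\xi_{-\gamma}$ for both signs. For $\gamma<0$ we do not yet know whether $U_\gamma$ is a group.

\emph{Step 3: reflections permute the walls.} Let $\alpha>0$ and $1\ne n=n_1\sigma n_2\in U_\alpha$, as in Lemma~\ref{lem:sigma}. The factors centralise $\alpha^\perp$, so $\sigma$ acts on $\sk$ as the reflection $s_\alpha$. Consider the point
\[
x=n_1^{-1}x_0=(\sigma n_2\sigma^{-1})\,\sigma x_0.
\]
For $u\in\sk\setminus\alpha^\perp$ and $l\in L_u$, the two expressions show that $e^{tu}lx$ tends to $lx_0$ at one end and to $l\sigma x_0$ at the other. Applying~\eqref{eq:ray} in both directions gives
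\[
|\delta(lx_0)-\delta(l\sigma x_0)|\le\kappa\qquad(l\in L_u).
\]
The stabilisers of $x_0$ and $\sigma x_0$ in $L_u$ are $H_u$ and $\sigma H_{s_\alpha u}\sigma^{-1}$. Each therefore moves the other's point within a bounded set. By Lemma~\ref{lem:leaves}(a), their orbits in $Y$ are at finite Hausdorff distance. Replacing $u$ by $s_\alpha u$, we obtain
\begin{equation}\label{eq:transport}
\sigma\,\partial H_u=\partial H_{s_\alpha u}\qquad(u\in\sk\setminus\alpha^\perp).
\end{equation}
By Lemma~\ref{lem:limit} and (Y1), $\partial H_u=\partial S$ exactly when $u$ lies on no wall. Since $\sigma\,\partial S=\partial S$, it follows that $s_\alpha\Psi=\Psi$. So $\Psi$ is the root system of a finite reflection group.

Let $\gamma\ne\pm\alpha$ and take $u$ generic in $\gamma^\perp$. Then $\Lambda_\gamma$ consists of the points of $\partial H_u$ at Tits angle $\pi/2$ from all $\xi_w$, $0\ne w\in\gamma^\perp$. Therefore~\eqref{eq:transport} gives $\sigma\Lambda_\gamma=\Lambda_{s_\alpha\gamma}$, and~\eqref{eq:U} gives
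\begin{equation}\label{eq:conj}
\sigma U_\gamma\sigma^{-1}=U_{s_\alpha\gamma}\qquad(\gamma\ne\pm\alpha).
\end{equation}

Let $\pm\alpha_1,\dots,\pm\alpha_r$, with $\alpha_i>0$, be the components of $\Psi$ of rank one. Let $\Psi_0$ be the union of the other components, and put $H_i=J_{\alpha_i}$.

\emph{Step 4: opposite root groups in higher rank.} Each $\gamma\in\Psi_0$ lies in a plane whose roots form a regular $2d$-gon with $d\ge3$. Reflecting a root in another root at oriented angle $\theta$ from it turns it through $2\theta+\pi$. Start from $\gamma$ and take successively $\theta=\pi/d,\ \pi/d,\ -2\pi/d$. We arrive at $-\gamma$. None of these angles is a multiple of $\pi$, so~\eqref{eq:conj} applies each time. Hence $U_{-\gamma}$ is conjugate to $U_\gamma$ by an element normalising $S$.

Thus, for all $\gamma\in\Psi_0$, the set $U_\gamma$ is a connected unipotent group normalised by $S$, and it preserves $\Lambda_\gamma$. For positive $\alpha\in\Psi_0$, the equations of Lemma~\ref{lem:sigma} now give $n_1,n_2\in U_{-\alpha}$. So $\sigma$ preserves $\Lambda_\alpha$, and~\eqref{eq:conj} holds for all $\gamma\in\Psi_0$.

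\emph{Step 5: the generated algebra has no new weight vectors.} In this step all roots belong to $\Psi_0$. Let $\mathfrak c$ be the algebra of elements of $\g$ which centralise $\sk$ and normalise every $\uk_\gamma$. We claim that $\mathfrak c\oplus\bigoplus_\gamma\uk_\gamma$ is a subalgebra.

If $\beta\ne\pm\gamma$, a product of reflections makes both roots positive. By~\eqref{eq:conj} we may compute $[\uk_\beta,\uk_\gamma]$ inside $\uk$. It lies in the sum of the $\uk_\varepsilon$ with $\varepsilon$ a strictly positive combination of $\beta$ and $\gamma$. In particular $\mathfrak m_\gamma=\bigoplus_{\beta\ne\pm\gamma}\uk_\beta$ is stable under the algebra $\rk_\gamma$ generated by $\uk_\gamma$ and $\uk_{-\gamma}$.

The algebra $\rk_\gamma$ is $\sk$-stable and centralises $\gamma^\perp$, and its group preserves $\Lambda_\gamma$. By~\eqref{eq:U},
\[
\rk_\gamma=\uk_{-\gamma}\oplus\rk_\gamma^0\oplus\uk_\gamma,
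\]
where $\rk^0_\gamma$ has weight zero. Now $\rk_\gamma^0$ preserves $\rk_\gamma$, $\mathfrak m_\gamma$ and all weight spaces, so it lies in $\mathfrak c$. This proves the claim. Consequently, if $\rk$ is the algebra generated by all the $\uk_\gamma$, its weight spaces of nonzero weight add up to $\bigoplus_\gamma\uk_\gamma$.

\emph{Step 6: $\rk$ is semisimple.} The connected group $R$ of $\rk$ is generated by connected unipotent groups. It is therefore algebraic, and its radical $M$ is unipotent. Suppose that $\mathrm{Lie}\,M$ has a nonzero $\sk$-weight. Then $M$ meets some $U_\alpha$ in an element $n\ne1$. The elements $\sigma$ of Step~4 lie in $R$, so we may take $\alpha>0$. Then $\sigma(n)=n_1^{-1}nn_2^{-1}$ lies in the unipotent group $U_{-\alpha}M$. This contradicts $\Ad(\sigma(n))\alpha=-\alpha$.

The ideal $\mathrm{Lie}\,M$ thus has weight zero. It commutes with each $\uk_\gamma$, so it is central, and $\rk$ is reductive. The generators $\uk_\gamma$ have nonzero weights, so they lie in $[\rk,\rk]$. Hence $\rk$ is semisimple, and it has no compact factor.

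\emph{Step 7: the real rank of $\rk$.} The algebra $\sk$ acts on $\rk$ by commuting diagonalisable derivations. They are inner, and come from some Cartan subspace $\ak_R$ of $\rk$. The sum $\ak'=\ak_R+\sk$ is abelian and consists of hyperbolic elements, so the Killing form of $\g$ is positive definite on it. Each $\uk_\gamma$ is a sum of restricted root spaces of $\rk$, and these are weight spaces for $\ak'$.

Let $e\ne0$ lie in such a root space inside $\uk_\alpha$, $\alpha>0$, with weight $\lambda$ on $\ak'$. By Lemma~\ref{lem:sigma}, $\sigma(\exp e)$ centralises $\ker\lambda$ and negates $\alpha$. So $\alpha\perp\ker\lambda$. The coroot of $\lambda$ in $\ak_R$ has the form $[e,f]$, so it too is orthogonal to $\ker\lambda$. It is therefore a multiple of $\alpha$. These root spaces and their opposites generate $\rk$, so these coroots span $\ak_R$. Hence $\ak_R$ is the span of $\Psi_0$. It follows that $\ak_R\oplus\bigoplus_{0<\alpha\in\Psi_0}\uk_\alpha$ is the Lie algebra of an Iwasawa subgroup $A_RN_R$.

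Finally put $S_0=\exp(\sk\cap\Psi^\perp)$ and $H_0=S_0A_RN_R$. Roots in different components are orthogonal, and no strictly positive combination of two such roots is a root. So $S_0$ commutes with $R$, the groups $H_0,\dots,H_r$ commute pairwise, and their product is $SU$.
\end{proof}

\subsection{The complex case}

\begin{proof}[Proof of Theorem~C(b)]
A parabolic subgroup of a reductive group contains an Iwasawa subgroup cocompactly, so it is quasi-convex by (a). Conversely, let $H$ be quasi-convex. Apply the preceding proof to $S\ltimes U$, where $T\ltimes U$ is a Borel subgroup of $H^\circ$ and $S$ is the split part of $T$. The groups $U_\alpha$, $\alpha>0$, are complex, and so is $R$.

Let $\alpha=\alpha_i$. The map $n\mapsto n_1$ from $U_\alpha\setminus\{1\}$ to the affine space $N_\alpha^-$ is holomorphic. It has no continuous extension to $1$, since $\xi_{-\alpha}\notin N_\alpha^-\xi_\alpha$. By Hartogs' theorem, $\uk_\alpha=\C e$ is a line, with $[\alpha,e]=ce$ and $c>0$. The graded Jacobson--Morozov theorem gives an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $[\alpha,h]=0$.

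The hyperbolic element $w=\alpha-\frac c2h$ commutes with $\alpha$ and $e$. It is orthogonal to $h=[e,f]$. It is also orthogonal to $\alpha$, because $\sigma(\exp e)$ fixes $w$ and negates $\alpha$. Hence $w=0$. So $H_i$ is an Iwasawa subgroup of a complex subgroup $R_i$ of type $A_1$.

By the first paragraph of Section~\ref{sec:products}, the groups $R,R_1,\dots,R_r$ commute. Their product $R'$ is complex semisimple. It is normalised by $S$, hence by its complex Zariski closure $T$. Thus $R'T$ is reductive and contains $TU$ cocompactly. The variety $G/R'T$ is affine, so the connected projective variety $H^\circ/TU$ maps to a point in it. Therefore $H^\circ$ is a cocompact algebraic subgroup of $R'T$, that is, a parabolic subgroup.
\end{proof}

%--------------------------------------------------------------
\section{Consequences and examples}\label{sec:examples}

\subsection{Graphs and domains}

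\begin{proof}[Proof of Theorem~D]
Take an adapted subsequence, with $u$ and $b$ as in Section~\ref{sec:formula}.

(a) The set $X^u$ is a finite cover of a semialgebraic set, so it has finitely many components. Lemma~\ref{lem:leaves}(a) gives the first assertion. By Lemma~\ref{lem:rates}, Theorem~A and Theorem~B(ii), the displayed set is the destination relation of the sequence and of each of its subsequences. This is convergence of the graphs.

(b) The element $u$ acts diagonalisably on $T_qX=\g/\g_q$. Its positive eigenspaces span $T_q(N_\Theta q)$, and the others span $T_q(N_\Theta^-L_\Theta q)$. If $H$ is reductive, the complexification of $X$ is affine, and unipotent orbits in an affine variety are closed by the Kostant--Rosenlicht theorem. The orbit $N_\Theta q$ is a connected component of the preimage in $X$ of such an orbit.

(c) The action on $\Omega$ fails to be proper exactly when there are distinct $\gamma_m\in\Gamma$ and points $x_m\to x\in\Omega$ with $\gamma_mx_m\to y\in\Omega$. Extract and apply (a). An open set meets an orbit whenever it meets its closure.
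\end{proof}

\subsection{Inside the range}

\begin{example}[Conics remember rates]
Let $X=\SL(3,\R)/\mathrm{SO}(2,1)$ be the space of symmetric matrices $Q$ of signature $(2,1)$ and determinant $-1$, with action $Q\mapsto gQg^t$. Take $a_m=\diag(e^{m-\tau},e^{2\tau},e^{-m-\tau})$. By Theorems~A and~B, a source $Q$ has a destination exactly when $Q_{11}=Q_{12}=0$, and then
\[
\D_{(a_m)}(Q)=\{Q'\in X:\ Q'_{33}=Q'_{23}=0,\ Q'_{13}=e^{-2\tau}Q_{13}\}.
\]
All values of $\tau$ give the same destinations on every flag manifold, but they give disjoint affine planes here. So the factor $b$ of Theorem~D carries more information than the Levi factor in~\eqref{eq:old}.
\end{example}

\begin{example}[Heintze factors are needed over $\R$]
In $\mathrm{PU}(2,1)$, let $U$ be a connected two-dimensional subgroup of the Heisenberg group. In rank one distinct boundary points are antipodal, so $AU$ is a transverse Heintze group. The algebra $\uk$ is abelian and carries two different weights of $A$. This never happens for an Iwasawa subgroup of rank one, so $AU$ is not cocompact in a reductive subgroup. In $\SL(2d,\R)$, any nonzero linear space $\mathcal T$ of matrices whose nonzero elements are invertible gives a further transverse Heintze group, with $v=\diag(I,-I)$ and $U=\bigl\{\bigl(\begin{smallmatrix}I&T\\0&I\end{smallmatrix}\bigr):T\in\mathcal T\bigr\}$.
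\end{example}

\subsection{Outside the range}

\begin{example}[Pairs of points]
The space of ordered pairs of distinct points of $\R\PP^1$ has reductive stabiliser, so the formula holds there. For $\R\PP^2$, the unipotent radical of the stabiliser has the weights $\varepsilon_1-\varepsilon_3$ and $\varepsilon_2-\varepsilon_3$. Their two walls are not permuted by their reflections. By Step~3 above the stabiliser is not quasi-convex, and the formula fails.
\end{example}

\begin{example}[Every projective variety occurs]\label{ex:wild}
After a Veronese embedding, any real projective variety $\mathcal V\subset\R\PP^{d-1}$ is cut out by quadrics $Q_i$. Let $\hk\subset\mathfrak{sl}(2d,\R)$ consist of the matrices $\bigl(\begin{smallmatrix}0&T\\0&0\end{smallmatrix}\bigr)$ with $T$ symmetric and $\operatorname{tr}(Q_iT)=0$ for all $i$. Its lines of rank one form a copy of $\mathcal V$. Put $H=1+\hk$, $n=2d$ and $a_m=\diag(e^m,1,\dots,1,e^{-m})$. Then
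\[
\D_{(a_m)}(gH)\ne\varnothing\quad\Longleftrightarrow\quad g^{-1}E_{n1}g\in\hk.
\]
Indeed, if $g'H$ is a destination, then $h_m=g'^{-1}c'_ma_mc_mg\in H$ for some $c_m,c'_m\to1$. Since $h_m+h_m^{-1}=2$, the limit of $e^{-m}h_m$ is $g'^{-1}E_{11}g=-g^{-1}E_{nn}g'$. It lies in $\hk$, and its kernel and image make it a nonzero multiple of $g^{-1}E_{n1}g$. Conversely, if $1+\R E_{n1}$ fixes $gH$, the orbit of $gH$ under the corner $\SL(2,\R)$ is an equivariant image of $\R^2\setminus\{0\}$. The second example of the Introduction then provides a destination.

The elements $g$ for which $gH$ has a destination thus form a fibre bundle over $\mathcal V$. Outside the quasi-convex range, even the set of sources with a destination can have the singularities of an arbitrary projective variety.
\end{example}

\begin{remark}[The hypotheses]
(1) Theorems~A and~B are false for general closed subgroups. On $X=\SL(2,\R)/\SL(2,\mathbb Z)$, mixing makes every destination equal to $X$. This contradicts the conclusion of Theorem~A when $a_mx$ converges to a point of a closed horocycle. Dense horocycles exist, so condition (i) of Theorem~B holds, although $\SL(2,\mathbb Z)$ is not quasi-convex. We have not settled Theorem~B for connected subgroups that are not algebraic.

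(2) The restriction to a single orbit is natural. Suppose that the formula, with empty destinations for escaping sources, holds on some $G$-space. Then every destination of $y$ lies in $\overline{Gy}$. If $y\in\overline{Gx}\setminus Gx$, then $x$ is a destination of $y$, so $x\in\overline{Gy}$. When the orbits are locally closed, as for algebraic actions, they must therefore all be closed.
\end{remark}

\end{document}
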